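\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\tq}{\tilde q}
\newcommand{\hr}{\hat r}
\newcommand{\eps}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\begin{document}

\begin{center}
{\LARGE\bf Pairing of marginal and non-Fermi liquids\\[2mm] near charged black holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the Fermi surfaces of a charged Anti-de Sitter black hole are unstable to Cooper pairing at weak coupling. For a massless fermion with a contact interaction we control the complete one loop pairing kernel, including the near horizon region, uniformly in temperature and charge. Contrary to the earlier conclusion, the marginal Fermi liquid, with exponent $\nu=\half$, does superconduct. Its critical temperature $T_*$ is a double exponential in the coupling. Superconductivity extends into the non-Fermi liquid regime and ends at $1-2\nu\simeq1/\log(\mu/T_*)$, following a scaling function with no free parameters. At fixed $\nu<\half$ there is no instability below a nonzero critical coupling. In the ladder approximation this remains true for the exchange of any neutral bulk scalar above the $AdS_2$ stability bound, including a massless one.
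\end{abstract}

\section{Introduction}

The Cooper instability of a metal rests on a logarithm. The pair susceptibility of a Fermi liquid grows like $\log(1/T)$, so that any attraction eventually wins. Whether a Fermi surface without long lived quasiparticles has such an instability is a basic question about strange metals.

Charged black holes in Anti-de Sitter (AdS) space allow the question to be posed precisely. A charged fermion in such a background develops Fermi surfaces \cite{Lee,LMV,CZS,FLMV}. Their excitations decay into the near horizon $AdS_2\times\mathbb R^2$ throat and acquire a self energy $\w^{2\nu}$, with an exponent $\nu$ that depends on the fermion charge. There are sharp quasiparticles for $\nu>\half$ and none for $\nu<\half$. At $\nu=\half$ the self energy is $\w\log\w$, that of the marginal Fermi liquid \cite{Varma}.

Hartman and Hartnoll \cite{HH} added a bulk four fermion interaction of strength $1/M_F^2$. For $\nu>\half$ they found
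\be\label{old}
T_c\propto\mu\,e^{-M_F^2L^2/N_{\rm eff}}\,,
\ee
with $\mu$ the chemical potential and $L$ the AdS radius. The quantity $N_{\rm eff}$ vanishes as $\nu\to\half$, and they concluded that $T_c$ vanishes there too. For $\nu<\half$ they found no divergence from the Fermi surface, but noted that their approximation did not control the full kernel. They also asked whether a long range bulk interaction could pair these non-Fermi liquids.

In this paper we analyse the full kernel of their model for a massless fermion. We find that the limits $\nu\to\half$ and $T\to0$ do not commute. For $\nu$ in a fixed neighbourhood of $\half$, and $M_FL\gg1$, the critical temperature is
\be\label{main}
T_c=\mu\left[1+(2\nu-1)\,e^{M_F^2L^2/\lambda+O(1)}\right]^{-1/(2\nu-1)} ,
\ee
with $T_c=0$ when the bracket is not positive. The $O(1)$ term is bounded uniformly in $\nu$. The coefficient $\lambda$, given in (\ref{lambda}), is smooth and positive through $\nu=\half$, and equals $N_{\rm eff}/(2\nu-1)$ above it. At fixed $\nu>\half$ we recover (\ref{old}). At $\nu=\half$ we obtain instead
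\be\label{double}
T_*=\mu\exp\left(-e^{M_F^2L^2/\lambda+O(1)}\right).
\ee
The cutoff dependent $O(1)$ term drops out if $T_c$ is expressed in terms of $T_*$. As $M_FL\to\infty$ at fixed $x>-1$,
\be\label{scaling}
\frac{\log(\mu/T_c)}{\log(\mu/T_*)}\to\frac{\log(1+x)}{x}\,,\qquad x=(2\nu-1)\log\frac{\mu}{T_*}\,,
\ee
while $T_c=0$ for $x<-1$. We also show that if all Fermi surfaces have $\nu<\half$, the kernel is bounded at all temperatures. Thus \emph{an arbitrarily weak attraction causes pairing if and only if some Fermi surface has $\nu\geq\half$}. Finally, we show that the ladder kernel for boson exchange is bounded by the contact kernel times the static boson susceptibility. This answers the question of \cite{HH} in the negative for weakly coupled neutral scalars.

The results of \cite{HH} are reviewed in \cite{HLS}, and a parallel analysis of the particle-hole channel is given in \cite{Gub}. Later treatments of bulk pairing replaced the throat by a hard wall \cite{BMS} or treated the fermions as a fluid \cite{LSSZ}. Outside holography, it is known that an anomalous propagator can lead to a threshold coupling \cite{Sudbo,SZ}. It is also known that a marginal self energy in the Cooper ladder gives a doubly exponential $T_c$, see for instance equation (2) of \cite{WLF}. Those computations start from a given propagator or susceptibility. In the black hole the pair field is a function of the radius, the marginal zero mode is not normalisable, and the throat has gapless modes at every momentum. Our main task is to control these effects. The strategy of splitting a pairing kernel into a Fermi surface term and a bounded remainder is taken from flat space BCS theory \cite{FHNS,HS}.

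\section{Dirac fermion in the black hole background}

We follow the conventions of \cite{HH} and set the horizon radius $u_+=1$. The planar Reissner-Nordstr\"om black hole is
\be
ds^2=\frac{L^2}{u^2}\left(-f\,dt^2+\frac{du^2}{f}+d\vec x^{\,2}\right),\qquad
f=z^2p+\tau u^3z\,,\qquad p=1+2u+3u^2 ,
\ee
where $z=1-u$ and $\tau=4\pi T\in(0,3]$. The chemical potential is $\mu=\gamma\sqrt{3-\tau}$, with $\gamma$ the fixed ratio of electric and gravitational couplings. A fermion of charge $q>0$ feels the potential
\be
E\equiv qA_t=\tq\sqrt{1-\tau/3}\;z\,,\qquad \tq=\sqrt3\,\gamma q\,.
\ee
We write $b=\sqrt f$ and use the tortoise coordinate $r=\int_0^u du/f$, which runs from $0$ at the boundary to $\infty$ at the horizon. Note that $z\le b\le1$, so $E\le\tq b$.

For momentum along one axis the Dirac spinor splits into two blocks related by $k\to-k$. In one block, set $\psi=(u/L)^{3/2}f^{-1/4}\,y$. The massless Dirac Hamiltonian on $L^2(dr)$, with the standard boundary condition, is then
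\be\label{ham}
H_k=-i\sigma^2\partial_r-kb\,\sigma^3-E\,,\qquad y_1(0)=0\,.
\ee
The equation $H_ky=i\w y$ reads
\be\label{ode}
y_1'=(i\w+E-kb)\,y_2\,,\qquad y_2'=-(i\w+E+kb)\,y_1\,.
\ee
Define $P=|y_2|^2-|y_1|^2$ and $I+iJ=2\bar y_1y_2$. Then (\ref{ode}) gives
\be\label{flux}
I'=2EP-2kb\,|y|^2\,,\qquad J'=-2\w\,|y|^2\,.
\ee

For $\w>0$ let $y^{\rm in}$ be the solution that decays at the horizon, and let $y^{\rm bdy}$ be the solution with $y^{\rm bdy}(0)=(0,1)$. The kernel of $(H_k-i\w)^{-1}$ is
\be\label{green}
g(r,r')=g(r',r)^T=\frac{y^{\rm bdy}(r)\,y^{\rm in}(r')^T}{y^{\rm in}_1(0)}\qquad(r<r')\,.
\ee
Since $H_k$ is real, reversing the sign of $\w$ conjugates $g$.

\section{Effective action and the pairing kernel}

The interaction of \cite{HH} is $M_F^{-2}(\bar\psi_c\Gamma^5\psi)(\bar\psi\Gamma^5\psi_c)$. After decoupling with a pair field $\Delta(u)$ and integrating out the fermions, the quadratic action is
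\be
S^{(2)}=\frac{V_2}{T}\left[M_F^2\int du\sqrt g\,|\Delta|^2+\int du\,du'\sqrt{g}\sqrt{g'}\,\Delta(u)\Delta^*(u')F(u,u')\right],
\ee
with $V_2$ the boundary area. The vertex pairs each state with its time reverse, so the two propagators in the loop are complex conjugates:
\be\label{F}
F(u,u')=-2T\sum_n\int\frac{d^2k}{(2\pi)^2}\,|G(u,u',i\w_n,\vec k)|^2\,,\qquad \w_n=(2n+1)\pi T\,.
\ee
Here $G$ is the four component propagator, and $|G|^2$ is the sum of the squared moduli of its entries.

The loop diverges at short distances and needs a cutoff. A cutoff on the boundary frequency would correspond to a proper energy that grows without bound down the throat. We therefore cut off the proper frequency and transverse momentum. Each propagator is multiplied by $\sqrt{ww'}$, where
\be\label{cutoff}
w=w\!\left(\frac{u}{\Lambda}\sqrt{k^2+\frac{\w^2}{f}}\right)
\ee
and $w'$ is the same quantity at $u'$. The profile $w(\cdot)$ is any continuous function with values in $[0,1]$ that equals $1$ on $[0,1]$ and vanishes beyond $2$. We consider charges $\tq\le\tq_{\max}$ and fix $\Lambda\ge\tq_{\max}+2$, so that all Fermi surfaces lie below the cutoff.

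In terms of $\phi=Lb\,\Delta/u^2\in L^2(dr)$ the action becomes
\be
S^{(2)}=\frac{V_2}{T}\left[M_F^2L^2\,\|\phi\|^2-\langle\phi,K\phi\rangle\right],
\ee
with
\be\label{K}
K=2\pi T\sum_{\w_n>0}\kappa_{\w_n}\,,\qquad
\kappa_\w(r,r')=\frac{uu'}{\pi^2}\int_{-\infty}^\infty|k|\,dk\;ww'\,|g(r,r')|^2\,.
\ee
The two signs of $k$ account for the two blocks. The kernel $K$ is symmetric and pointwise nonnegative, so its norm is the top of its spectrum. The normal state is unstable precisely when
\be\label{crit}
\|K\|>M_F^2L^2\,.
\ee
We define $T_c$ as the supremum of such temperatures, and set $T_c=0$ if there are none.

Below, $\hr=1+r$, and $r_<$, $r_>$ are the smaller and larger of $r,r'$. The symbol $\lesssim$ denotes an inequality up to a constant, and $\asymp$ denotes such an inequality in both directions. The constants may depend on $\Lambda$ and $\tq_{\max}$. Unless the charge is said to be fixed, they do not depend on $\tq$. They never depend on $T$, $\w$, $k$, $r$, $r'$ or $M_F$.

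\section{Zero modes}\label{s:zero}

At $T=\w=0$ equation (\ref{ode}) has a regular singular point at $z=0$, with exponents $\pm\nu_k$, where
\be
\nu_k^2=\frac{k^2}{6}-\frac{\tq^2}{36}\,.
\ee
For $\nu_k>0$ let $\chi_k$ be the real decaying solution. It is $z^{\nu_k}$ times a nonvanishing function analytic in $z$, $k$ and $\tq$, and was found in hypergeometric form in \cite{HH}. Since $z=1/(6r)+O(r^{-2}\log r)$ at large $r$, we have $|\chi_k|\asymp\hr^{-\nu_k}$.

A Fermi momentum $k_F$ is a zero of $\chi_{k,1}(0)$. We write $\chi=\chi_{k_F}$ and $\nu=\nu_{k_F}$, normalise $\chi(0)=(0,1)$, and define
\be\label{defs}
D=\int_0^\infty dr\,b\,(\chi_2^2-\chi_1^2)\,,\qquad
N(r)=\int_0^r dr'\,|\chi|^2\,,\qquad
v(r)=\sqrt{\frac{|k_F|}{\pi|D|}}\;u\,|\chi|^2\,.
\ee
The geometry in these definitions is that of $T=0$. Differentiating (\ref{ode}) with respect to parameters gives, at a Fermi surface,
\be\label{deriv}
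\partial_k\chi_1(0)=D\,,\qquad \partial_{\tq}\chi_1(0)=-\int_0^\infty dr\,z|\chi|^2\,.
\ee
For $\nu>\half$ the residue and Fermi velocity of \cite{FLMV,HH} are $h_1=1/D$ and $v_F=D/N(\infty)$.

\subsection{Fermi momenta}

Integrating the first equation in (\ref{flux}) over $r$ and using $E\le\tq b$ shows that $|k_F|\le\tq$.

Next we show that the zeros are simple, using an integration by parts that Klaus and Shaw introduced for the Zakharov-Shabat problem \cite{KS}. Let $s={\rm sgn}\,k_F$ and $a_\pm=\chi_2\pm s\chi_1$. Then $a_-'=|k_F|b\,a_--sEa_+$. Eliminating $a_+$ from $D=\int b\,a_+a_-\,dr$ gives
\be\label{simple}
sD=\frac1{2\tq}+\int_0^\infty dr\,a_-^2\left[\frac{|k_F|b^2}{E}+\frac12\left(\frac bE\right)'\right]\ \geq\ \frac1{2\tq}\,,
\ee
because $b/E=\sqrt p/\tq$ is increasing. The Fermi momenta therefore depend analytically on $\tq$. Those with $\nu$ bounded away from zero are finite in number and uniformly separated.

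\subsection{The marginal charge}

Since $b<\sqrt6\,z$, we have $|D|<\sqrt6\int z|\chi|^2dr$. Hence (\ref{deriv}) gives $d|k_F|/d\tq>1/\sqrt6$. Together with $|k_F|>\tq/\sqrt6$ this implies
\be
\frac{d\nu}{d\tq}>0
\ee
for every Fermi surface. Moreover, two surfaces cannot have the same $\nu$. Their momenta would be opposite, but the map $(y_1,y_2)\to(y_2,-y_1)$ that reverses $k$ does not preserve the boundary condition.

Let $\tq_*$ be the smallest charge at which some surface has $\nu=\half$. It was located in \cite{HH} at $\gamma q\approx1.56$. For $\tq<\tq_*$ all surfaces have $\nu<\half$, and for $\tq>\tq_*$ at least one has $\nu>\half$. Near $\tq_*$ exactly one surface is close to marginal, and the other exponents stay a finite distance below $\half$.

\section{The kernel at low temperatures and $T_c$}

\subsection{Separating the Fermi surfaces}

The singular part of the kernel has a simple origin. At frequency $\w$ the ingoing solution follows the zero mode down to $r\sim1/\w$, so near a Fermi surface
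\be
g(r,r')\approx\frac{\chi(r)\chi(r')^T}{D(k-k_F)-i\w N(1/\w)}\,.
\ee
Only the part of the zero mode outside $r\sim1/\w$ contributes to its norm. Integrating $|g|^2$ over $k$ gives $\kappa_\w\approx v(r)v(r')/[\w N(1/\w)]$.

In the appendix we prove the precise form of this statement, with all momenta and radii included. Label by $j$ the Fermi surfaces with $\nu_j\ge\frac13$. For all $\w\ge\pi T$,
\be\label{key}
\kappa_\w(r,r')=\theta(1-\w)\sum_j\frac{v_j(r)v_j(r')}{\w N_j(1/\w)}\,(1+e_j)+\kappa^{\rm reg}_\w(r,r')\,,
\ee
where, for a constant $c_\Lambda$,
\be\label{errors}
|e_j|\lesssim\min\{1,(\w\hr_>)^{1/6}\}+\frac{\w^{2\nu_j-1}}{N_j(1/\w)}\,,\qquad
|\kappa^{\rm reg}_\w|\lesssim\frac{\theta(c_\Lambda-\w r_>)}{(\w^2rr')^{4/9}}\,.
\ee

We now sum over frequencies. The regular term gives at most a constant times
\be
\mathcal H(r,r')=r_<^{-4/9}\,r_>^{-5/9}\,.
\ee
The first part of $e_j$ gives $v_j(r)v_j(r')\,O(1+\log\hr_>)$. This is $O(\mathcal H)$ because $v_j\lesssim\hr^{-2/3}$. The second part of $e_j$ gives $v_j(r)v_j(r')$ times
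\be\label{dN}
\int_0^1\frac{d\w\,\w^{2\nu_j-2}}{N_j(1/\w)^2}\asymp\int_1^\infty\frac{dN_j(r)}{N_j(r)^2}\le\frac1{N_j(1)}\,,
\ee
which stays bounded as $\nu_j$ passes through $\half$. The leading term gives $v_j(r)v_j(r')$ times
\be\label{L}
\cL_j(T)=\int_1^{1/T}\frac{dr}{r\,N_j(r)}\,.
\ee
The error in replacing the sum by this integral is $O\big(T\int_1^{1/T}dr/N_j\big)$, which is $O(1)$. Altogether,
\be\label{split}
\Big|K(r,r')-\sum_j\cL_j(T)\,v_j(r)v_j(r')\Big|\lesssim\mathcal H(r,r')\,.
\ee
Since $\int_0^\infty\mathcal H(r,r')\,r'^{-1/2}dr'=36\,r^{-1/2}$, the Schur test gives $\|\mathcal H\|\le36$. Thus the kernel is one rank one term for each Fermi surface, plus an operator that is bounded uniformly in temperature and charge.

\subsection{Away from the marginal charge}

At a fixed charge there are three possibilities for each surface.
\begin{itemize}
\item $\nu>\half$: the zero mode is normalisable and $\cL=\log(1/T)/N(\infty)+O(1)$.
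\item $\nu=\half$: $N(r)$ grows like $\log r$, so $\cL$ diverges like $\log\log(1/T)$.
\item $\nu<\half$: $N(r)\asymp r^{1-2\nu}$ for $r\ge1$, so $\cL$ is bounded.
\end{itemize}
It follows from (\ref{split}) that
\be\label{iff}
\sup_T\|K\|<\infty\qquad\text{if and only if}\qquad\tq<\tq_*\,.
\ee
By (\ref{crit}), this is the criterion stated in the introduction. For $\tq<\tq_*$ and large enough $M_FL$ there is no unstable mode at any temperature, whether at a Fermi surface or in the throat.

If one surface has $\nu>\half$ and the others have $\nu<\half$, then $\|K\|=N_{\rm eff}\log(1/T)+O(1)$, with
\be\label{Neff}
N_{\rm eff}=\frac{\|v\|^2}{N(\infty)}=\frac{h_1^2v_Fk_F}{\pi}\int_0^\infty dr\,u^2|\chi|^4\,.
\ee
Written in terms of $\psi$, this is the expression found in \cite{HH}. With several surfaces above $\half$, and none marginal, $N_{\rm eff}$ is the norm of $\sum_jv_jv_j^T/N_j(\infty)$, summed over those surfaces. This is their eigenvalue problem for multiple Fermi surfaces.

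\subsection{Near the marginal charge}

Take $\tq$ in a small fixed neighbourhood of $\tq_*$. Let $\eps=2\nu-1$ refer to the nearly marginal surface, with $|\eps|\le\frac14$. The other surfaces can be absorbed into the bounded remainder.

Set $t=\log r$ and denote $t$ derivatives by dots. The behaviour of $\chi$ in the throat gives $\dot N=Ae^{-\eps t}+O(e^{-t/2})$ with $A>0$. The derivative of $\eps N+Ae^{-\eps t}$ is therefore $O(e^{-t/2})$, and so
\be\label{B}
\eps N+\dot N=B+O(e^{-t/2})\,,\qquad B\equiv\lim_{r\to\infty}\left[\eps N(r)+r|\chi(r)|^2\right].
\ee
The constant $B$ is smooth in $\tq$. It equals $A>0$ at $\eps=0$, and equals $\eps N(\infty)$ for $\eps>0$. Define
\be
\ell=\log\frac1T\,,\qquad X=\frac{e^{\eps\ell}-1}{\eps}\,,\qquad Z(t)=e^{\eps t}N\,.
\ee
Equation (\ref{B}) can be read in two ways:
\be
\dot Z=e^{\eps t}\left[B+O(e^{-t/2})\right],\qquad \frac{\dot Z}{Z}=\frac{B+O(e^{-t/2})}{N}\,.
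\ee
The first integrates to $Z(\ell)=BX+O(1)$. The second integrates to $\log Z(\ell)=B\cL+{\rm const}+O(e^{-\ell/2})$. Hence
\be\label{LX}
B\,\cL=\log X+{\rm const}+O(1/X)\,,
\ee
with a constant that is continuous in $\tq$. From (\ref{split}) we conclude that
\be\label{lambda}
\|K\|=\lambda\log X+O(1)\,,\qquad
\lambda=\frac{\|v\|^2}{B}=\frac{|k_F|}{\pi|D|B}\int_0^\infty dr\,u^2|\chi|^4\,.
\ee
For $\eps>0$, comparison with (\ref{Neff}) gives $\lambda=N_{\rm eff}/\eps$. So the coupling of the marginal Fermi liquid is the slope with which $N_{\rm eff}$ vanishes.

Now $X$ increases as $T$ decreases. By (\ref{crit}) the transition is at $X=e^{M_F^2L^2/\lambda+O(1)}$, provided that $X$ can reach this value. Solving for $T$ gives (\ref{main}), and setting $\eps=0$ gives (\ref{double}). Our unit of temperature is $1/u_+\simeq\mu/(\sqrt3\gamma)$, and replacing it by $\mu$ only changes the $O(1)$ term.

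We can now see where (\ref{old}) fails. It amounts to setting $\log X\approx\eps\ell$, which requires $\eps\ell\gg1$. At fixed coupling this condition breaks down before the marginal point is reached. In the opposite regime $\log X\approx\log\ell$, which still diverges as $T\to0$.

\subsection{The scaling function}

To obtain (\ref{scaling}) we show that the $O(1)$ term in (\ref{lambda}) has a limit as $(T,\tq)\to(0,\tq_*)$. In this limit $X\to\infty$. Write $K=\cL\,vv^T+K'$, with $K'$ bounded, and let $\hat v=v/\|v\|$. First order perturbation theory gives
\be
\|K\|=\cL\,\|v\|^2+\langle\hat v,K'\hat v\rangle+O(1/\cL)\,.
\ee
The error quoted after (\ref{L}) is at most of order $T^{1/2}+1/N(T^{-1/2})$, which tends to zero. Up to this error, $\langle\hat v,K'\hat v\rangle$ is the Riemann sum $2\pi T\sum_{\w_n>0}\sigma(\w_n)$ of
\be
\sigma(\w)=\langle\hat v,\kappa_\w\hat v\rangle-\frac{\theta(1-\w)\,\|v\|^2}{\w N(1/\w)}\,.
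\ee
Away from $\w=0,1$ this function is jointly continuous in $\w$, $T$ and $\tq$. Since $v\lesssim\min\{r,\hr^{-2\nu}\}$, the bounds (\ref{errors}) give
\be
|\sigma|\lesssim\w^{-a}+\frac{\w^{\eps-1}}{N(1/\w)^2}\quad(\w<1)\,,\qquad|\sigma|\lesssim\w^{-4}\quad(\w>1)\,.
\ee
Here $a<1$ is a fixed exponent, chosen large enough to cover the other Fermi surfaces as well. As in (\ref{dN}), frequencies below $\w_1$ contribute $O\big(\w_1^{1-a}+1/N(1/\w_1)\big)$. This is as small as we wish for small $\w_1$ and $\tq$ close to $\tq_*$. The Riemann sums therefore converge. Using (\ref{LX}), there is a cutoff dependent constant $\rho$ such that
\be\label{sharp}
\|K\|=\lambda\log X+\rho+o(1)\,.
\ee

Let $\ell_*=\log(1/T_*)$ and $\lambda_*=\lambda(\tq_*)$. At $\eps=0$ we have $X=\ell$, so
\be
M_F^2L^2=\lambda_*\log\ell_*+\rho+o(1)\,.
\ee
Now take $\eps=x/\ell_*$ with $x$ fixed. Then $\lambda=\lambda_*+O(\eps)$ and $\eps\log\ell_*\to0$. The condition for instability becomes
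\be
\frac{e^{\eps\ell}-1}{\eps}>\ell_*\,\big(1+o(1)\big)\,.
\ee
For $x>-1$ the threshold is $\ell=\ell_*\log(1+x)/x$ to leading order, which is (\ref{scaling}). For $x<-1$ the left side is always less than $\ell_*/|x|$, and there is no instability.

Equivalently, as $\nu\to\half$ from below, the non-Fermi liquid pairs when
\be
M_F^2L^2<\lambda_*\log\frac1{1-2\nu}+\rho+o(1)\,.
\ee
At a given weak coupling, superconductivity ends at
\be\label{end}
1-2\nu_c=\frac{1+o(1)}{\log(\mu/T_*)}\,.
\ee

\section{Other pairing interactions}

Because (\ref{F}) is built from $|G|^2$, our bound on $K$ controls other interactions as well. Label points of the Euclidean black hole by $1,2,\dots$, and set $S(1,1')=|G(1,1')|^2$, with $G$ the regulated propagator in position space. Let $S_0$ be the action of this kernel on functions of $u$ alone. By Parseval's theorem $S_0=-F/2$. It is symmetric, and its norm on $L^2(\sqrt g\,du)$ is $\|K\|/(2L^2)$.

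We use the following elementary fact. Suppose an operator $\mathcal A$ has a nonnegative kernel and norm less than $C$. For any positive square integrable $h_0$, the function $h=\sum_{n\geq0}(\mathcal A/C)^nh_0$ is positive and obeys $\mathcal Ah\le Ch$.

\subsection{Contact interactions}

Apply this to $\mathcal A=S_0$, and use $h(u)$ as the weight in a Schur test for the full kernel $S$. It follows that $\|S\|\le\|S_0\|$. A loop with two unitary vertex matrices is bounded pointwise by $S$. So no pair field with nonzero momentum or frequency becomes unstable before the static homogeneous one. For $\tq<\tq_*$ it also follows that every nonderivative contact pairing interaction is stable at weak coupling, whatever its spin structure.

\subsection{Boson exchange}

Consider an interaction $\mathcal V(1,2)$ that acts on the two spinor indices with norm at most $\cD(1,2)$. We take $\cD$ to be symmetric and invariant under translations of the boundary coordinates, and write $\cD_0$ for its action on functions of $u$. The ladder equation for the pair vertex is
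\be
\Phi(1,2)=\mathcal V(1,2)\int_{1',2'}G(1,1')\otimes G(2,2')\,\Phi(1',2')\,.
\ee
Setting $\Phi=\cD^{1/2}\,\Xi$, it takes the form $\Xi=\mathcal B\,\Xi$. The kernel of $\mathcal B$ has norm at most
\be
\big[\cD(1,2)\,S(1,1')\,S(2,2')\,\cD(1',2')\big]^{1/2}\,.
\ee
Take any $C>\|S_0\|\,\|\cD_0\|$, and choose $h(u)>0$ with $S_0\cD_0h\le Ch$. The Cauchy-Schwarz inequality gives
\begin{align}
|\langle\Xi_a,\mathcal B\,\Xi_b\rangle|^2\le{}&\int|\Xi_a(1,2)|^2\,S(1,1')\,\cD(1',2')\,\frac{h(2')}{h(1)}\nonumber\\
&\times\int|\Xi_b(1',2')|^2\,S(2,2')\,\cD(1,2)\,\frac{h(1)}{h(2')}\,,
\end{align}
where each integral is over all four points. In each factor, integrating over the two points on which $\Xi$ does not depend produces $S_0\cD_0h/h\le C$. Therefore
\be\label{ladder}
\|\mathcal B\|\le\frac{\|K\|\,\|\cD_0\|}{2L^2}\,.
\ee
The range and retardation of the interaction enter this bound only through its static, homogeneous susceptibility.

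For a neutral scalar or pseudoscalar of mass $m$ and Yukawa coupling $g_Y$ we have $\cD=g_Y^2(-\nabla^2+m^2)^{-1}$, in the standard quantisation. This is pointwise nonnegative, being an integral of the heat kernel. To bound $\cD_0$, note that $(1+u+u^2)^2\le\frac32p$, so $(1-u^3)^2\le\frac32f$ at every temperature. For real $\varphi(u)$ vanishing near $u=0$, integration by parts then gives
\be
\int_0^1\frac{\varphi^2}{u^4}\,du=\frac23\int_0^1\frac{1-u^3}{u^3}\,\varphi\,\partial_u\varphi\,du
\le\left(\frac23\int_0^1\frac{\varphi^2}{u^4}\,du\int_0^1\frac{f\,(\partial_u\varphi)^2}{u^2}\,du\right)^{1/2}.
\ee
This says that $-L^2\nabla^2\ge\frac32$ on functions of $u$. For any mass above the $AdS_2$ Breitenlohner-Freedman bound, $m^2L^2>-\frac32$, we obtain
\be
\|\mathcal B\|\le\frac{g_Y^2\,\|K\|}{2m^2L^2+3}\,.
\ee
By (\ref{iff}), for $\tq<\tq_*$ and small enough $g_Y$ the right side is less than one at all temperatures. The ladder sum then converges, and there is no pairing instability.

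\section{Discussion}

The marginal Fermi liquid lies inside the superconducting region. Its quasiparticle weight $1/N(1/\w)$ vanishes at the Fermi surface, but only logarithmically, and the pair susceptibility still diverges. The true boundary lies in the non-Fermi liquid regime. Equations (\ref{scaling}) and (\ref{end}) relate it to $T_*$ with no reference to the cutoff or to the bulk coupling, so they are statements about the dual field theory alone.

Deeper in the non-Fermi liquid regime, (\ref{ladder}) restricts what a weak coupling mechanism can look like. Within the ladder approximation, the susceptibility $\|\cD_0\|$ must become large. A vanishing bulk mass does not achieve this, because the curvature keeps the susceptibility finite. The natural candidates are bosons near their own instability, as in the field theory examples of \cite{Son,MMSS}. We have not estimated $\cD_0$ for photon or graviton exchange.

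Our results concern the linear instability of the one loop action, or of the ladder, on a fixed background. They do not exclude a first order transition. Self energy corrections are omitted, as they are in \cite{HH}. They will shift $\nu$ by more than the exponentially narrow window (\ref{end}), and we expect (\ref{scaling}) to hold with the corrected exponent, although we have not shown this. The classical gravity limit must also be taken first, since backreaction of the fermions modifies the throat at very low energies \cite{HPST}. It would be interesting to extend the estimates to massive fermions and to the condensed phase.

\appendix

\section{Bounds on the bulk Green's function}

Here we prove (\ref{key}) and (\ref{errors}). We call a contribution to $\kappa_\w$ \emph{regular} if it obeys the second bound in (\ref{errors}). We will see that the cutoff enforces $\w r_>\le c_\Lambda$. Any contribution that is $O\big((\w r_>)^{-a}\big)$ with $0\le a\le\frac89$ is then regular. We write $Q=\sqrt{k^2+\w^2}$, and choose a large constant $Q_0$ and then a small constant $\w_0$.

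\subsection{The throat at nonzero temperature}

The equation $(1/z)'=p+\tau u^3/z$ gives $\hr\le1/z\le(1+6r)e^{\tau r}$. For $r\ge1$ we have $u\ge\half$, so $(1/z)'\ge\tau r/8$, and hence $\tau z\lesssim\hr^{-2}$. Therefore
\be
b\lesssim\frac1{\hr}\,,\qquad\frac r{\hr}\le u\le\min\{r,1\}\,,\qquad b\ge z\gtrsim\frac1{\hr}\quad\text{when } rT\lesssim1\,.
\ee
The cutoff requires $\w\le2\Lambda b/u$ and $|k|\le2\Lambda/u$. It thus restricts $r$ to
\be
r\le R\equiv c_\Lambda/\w\,,
\ee
where we may take $c_\Lambda\ge1$. For $Q\ge Q_0$ it further restricts $r$ to $r\lesssim1/Q$. Note that $RT\lesssim1$, since $\w\ge\pi T$.

Now compare with the extremal geometry at the same $r$. Let $d=z_{T=0}-z_T\ge0$. The extremal $f$ has $df/dz=12u^2z\ge0$. It follows that $d'\le\tau$ everywhere, and that $d'\le z_T(\tau-3d)$ for $r\ge1$. Hence $d\le\tau\min\{r,1\}$. At fixed $z$, temperature changes $b$ by at most $\tau/2$, and the extremal $b=z\sqrt p$ is Lipschitz in $z$. So $b$ and $E$ differ from their extremal values by $O(T)$ uniformly in $r$, and $u$ differs by a relative $O(T)$.

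For $Q\le Q_0$, equation (\ref{ode}) is therefore the $T=\w=0$ equation with an $O(\w)$ perturbation:
\be\label{pert}
y'=\left[\frac{\mathsf A}{\hr}+O\!\left(\frac{1+\log\hr}{\hr^2}\right)+O(\w)\right]y\,,\qquad
\mathsf A=\begin{pmatrix}0&\frac{\tq}6-\frac k{\sqrt6}\\-\frac{\tq}6-\frac k{\sqrt6}&0\end{pmatrix}.
\ee
The matrix $\mathsf A$ has eigenvalues $\pm\nu_k$, and both error terms have bounded integrals over $[0,2R]$. Gronwall's inequality bounds the transfer matrix $U$ on this interval:
\be\label{transfer}
|U(r,r')|\lesssim\left(\frac{\hr_>}{\hr_<}\right)^{\alpha},\qquad
\alpha=\begin{cases}2/9&\text{if }{\rm Re}\,\nu_k\le1/5\,,\\ \nu_k&\text{if }\nu_k\ge1/6\,.\end{cases}
\ee
In the first case we used $|e^{t\mathsf A}|\lesssim(1+|t|)e^{|t|/5}$. The second bound also holds on the whole half line when $T=\w=0$.

\subsection{A flux bound}

Let $Y$ be a real combination of $I$ and $J$, with coefficients that may depend on $r$, such that $|Y|\le|y|^2$. Suppose that $Y'\ge\beta(r)|y|^2$ along solutions, with $\beta\ge0$. Suppose also that on an interval $[r_1,r_1+1/\Omega]$ we have $\beta\gtrsim\Omega$, and that the coefficients of (\ref{ode}) are $O(\Omega)$ there. We claim that
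\be\label{fluxbound}
|g(r_1^\pm,r_1)|\lesssim1\,.
\ee
Let $y$ be a column of $g(\cdot,r_1)$. It solves (\ref{ode}) apart from a jump of unit length at $r_1$, and $Y$ vanishes at both ends of the half line. Therefore
\be
|y(r_1^+)|^2\lesssim\int_0^\infty\beta|y|^2dr\le Y(r_1^-)-Y(r_1^+)\le2|y(r_1^+)|+1\,,
\ee
which proves the claim. The bound can be moved to smaller radii using (\ref{green}):
\be\label{move}
g(r,r')=U(r,r_1)\,g(r_1^-,r_1)\,U(r',r_1)^T\qquad(r<r'\le r_1)\,.
\ee

\subsection{Large momenta and small exponents}

First let $Q\ge Q_0$. Write $kb+i\w=\varrho e^{i\vartheta}$ and take $Y=-I\cos\vartheta-J\sin\vartheta$. From (\ref{flux}),
\be
Y'\ge(2\varrho-2E-|\vartheta'|)\,|y|^2\,,\qquad
|\vartheta'|\le\frac{|b'|}{2b}=\frac{|\partial_uf|}4\le3z+\pi T\le3b+\w\,.
\ee
Since $\varrho\ge\w$ and $\varrho\ge Qb$, we may take $\beta=Qb/2$ once $Q_0\ge4\tq_{\max}+6$. Apply (\ref{fluxbound}) with $\Omega=Q$, and with $r_1\asymp1/Q$ beyond the support of $w$. The transfer matrices in (\ref{move}) are bounded, so $|g|\lesssim1$ on the support. There $|k|\lesssim1/r_>$, so the contribution to $\kappa_\w$ is $O(uu'/r_>^2)=O(1)$. It is regular.

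From now on $Q\le Q_0$. Take $Y=-J$, $\beta=2\w$, $\Omega=\w$ and $r_1=R$. If $\w\ge\w_0$, then $R\lesssim1$ and (\ref{move}) again gives $|g|\lesssim1$. This proves (\ref{key}) for these frequencies, as we may take $e_j=-1$. If $\w<\w_0$ and ${\rm Re}\,\nu_k\le\frac15$, then (\ref{transfer}) and (\ref{move}) give
\be
|g(r,r')|^2\lesssim(\w^2\hr\hr')^{-4/9}\,,
\ee
which is regular. This one estimate covers the log-periodic region of imaginary $\nu_k$, its boundary, and any Fermi surfaces close to it.

\subsection{The ingoing solution}

Now let $\w<\w_0$ and $\nu_k\ge\frac16$. We show that, with a suitable normalisation,
\be\label{yin}
|y^{\rm in}|\asymp\hr^{-\nu_k}\,,\qquad|y^{\rm in}-\chi_k|\lesssim(\w\hr)^{1/3}\,\hr^{-\nu_k}\qquad(r\le R)\,.
\ee
At every temperature $E/b\le\tq/\sqrt p$, while $k^2-\tq^2/6\ge\frac16$. Since $p\to6$ in the throat, there is a fixed $r_0$ beyond which $|k|b-E\gtrsim b$. Then $Y=-{\rm sgn}(k)\,I$ obeys $Y'\gtrsim b|y|^2$ for $r\ge r_0$. Integrate from $r$ to infinity and keep only the interval $[r,2r]$. This gives
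\be
-Y(y^{\rm in})\gtrsim|y^{\rm in}|^2\qquad(r_0\le r\le R)\,,
\ee
and the same inequality for $\chi_k$.

Let $\eta$ be the real $T=\w=0$ solution with $\eta_1(r_0)=0$. It has $Y(\eta)\ge0$ for $r\ge r_0$. For unit vectors, $|Y(y)-Y(\tilde y)|\le2|\det(y,\tilde y)|$. Hence $\eta$ is uniformly transverse to both $\chi_k$ and $y^{\rm in}$ on $[r_0,R]$. Normalise it by $\det(\chi_k,\eta)=1$, so that $|\eta|\asymp\hr^{\nu_k}$, and write
\be
y^{\rm in}=c_1\chi_k+c_2\eta\,,\qquad c_1=\det(y^{\rm in},\eta)\,,\qquad c_2=\det(\chi_k,y^{\rm in})\,.
\ee
Only the $O(\w)$ perturbation makes $c_1$ and $c_2$ vary. By transversality,
\be
|c_1'|\lesssim\w\,|y^{\rm in}|\,|\eta|\lesssim\w\,|c_1|\,.
\ee
Setting $c_1(r_0)=1$, we find $|c_1|\asymp1$ and $c_1=1+O(\w\hr)$. This gives the first part of (\ref{yin}). These estimates extend to $[0,r_0]$ by Gronwall's inequality. Next, $|c_2'|\lesssim\w\hr^{-2\nu_k}$ and $|c_2(R)|\lesssim\w^{2\nu_k}$. Integrating inwards and using $2\nu_k\ge\frac13$ gives $\hr^{2\nu_k}|c_2|\lesssim(\w\hr)^{1/3}$, which completes the proof of (\ref{yin}). Beyond $R$, the second equation in (\ref{flux}) gives
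\be\label{tail}
\int_R^\infty|y^{\rm in}|^2dr=\frac{J(R)}{2\w}\lesssim\w^{2\nu_k-1}\,.
\ee

Surround the Fermi momenta in or next to the region $\nu_k\ge\frac15$ by small disjoint intervals of fixed width, on which $\nu_k\ge\frac16$. This is possible by section \ref{s:zero}. In the rest of that region $\chi_{k,1}(0)$ is bounded away from zero, by compactness, and so is $y^{\rm in}_1(0)$. Then (\ref{green}), (\ref{transfer}) and (\ref{yin}) give $|g|\lesssim(\hr_</\hr_>)^{\nu_k}\le1$, which is regular.

\subsection{Near a Fermi surface}

In one of these intervals, normalise $\chi_{k,2}(0)=1$ and $y^{\rm in}(0)=(\zeta,1)$. This preserves (\ref{yin}). The quantity $1/\zeta$ is the boundary Green's function. We have $y^{\rm bdy}=y^{\rm in}-\zeta\tilde y$, where $\tilde y(0)=(1,0)$ and so $|\tilde y|\lesssim\hr^{\nu_k}$. Therefore
\be\label{pole}
g(r,r')=\frac{y^{\rm in}(r)\,y^{\rm in}(r')^T}{\zeta}+O(1)\,.
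\ee
There are two exact identities, of the kind used in \cite{FLMV}:
\be
{\rm Im}\,\zeta=-\w\int_0^\infty|y^{\rm in}|^2dr\,,\qquad
\partial_k\zeta=\int_0^\infty b\left[(y^{\rm in}_2)^2-(y^{\rm in}_1)^2\right]dr\,.
\ee
The first follows from (\ref{flux}). The second follows by integrating $(y_2\partial_ky_1-y_1\partial_ky_2)'=-b(y_2^2-y_1^2)$. Inserting (\ref{yin}) and (\ref{tail}), we obtain
\be
\zeta(k_F)=O(\w^{1/3})\,,\qquad\partial_k\zeta=D+O\big(|k-k_F|+\w^{1/4}\big)\,.
\ee
By (\ref{simple}), ${\rm Re}\,\zeta$ has a single zero $k_\w=k_F+O(\w^{1/3})$ in the interval, and $|\zeta|\gtrsim|k-k_\w|+\w$.

The $O(1)$ term in (\ref{pole}) is regular. Its cross term with the pole contributes at most $\hr_>^{-1/6}\log(1/\w)\lesssim(\w\hr_>)^{-1/6}$. The square of the pole term, integrated outside the window $|k-k_F|\le\w^{1/4}$, contributes at most $\hr_>^{-1/3}\w^{-1/4}\le(\w\hr_>)^{-1/4}$. Both are regular.

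Inside the window, $\chi_k$ differs from $\chi$ by a relative error $O(\w^{1/4}\log\frac1\w)$ for $r\le R$. Put $\eps=2\nu-1$ and $N=N(1/\w)$. The error in (\ref{yin}) changes $\int|y^{\rm in}|^2dr$ by at most
\be
\int_0^R(\w\hr)^{1/3}\,\hr^{-2\nu}dr\lesssim\w^\eps+\w^{1/6}\,,
\ee
as one sees by treating $\eps\le\frac16$ and $\eps>\frac16$ separately. Radii beyond $1/\w$ contribute $O(\w^\eps)$, by (\ref{yin}) and (\ref{tail}). Thus
\be
{\rm Re}\,\zeta=D(k-k_\w)\left[1+O(\w^{1/4})\right],\qquad
{\rm Im}\,\zeta=-\w N\left[1+O(\w^{1/6})+O(\w^\eps/N)\right].
\ee
In addition $|{\rm Im}\,\zeta|\asymp\w N$, by the first part of (\ref{yin}), even when $\w^\eps/N$ is not small. Bounding $|\zeta|^{-2}$ above and below by Lorentzians gives
\be
\int_{\rm window}\frac{dk}{|\zeta|^2}=\frac{\pi}{|D|\,\w N}\left[1+O(\w^{1/6})+O(\w^\eps/N)\right]+O(\w^{-1/4})\,.
\ee
The last term is again regular when multiplied by the wavefunctions.

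The remaining factors in (\ref{K}) are $|k|$, $uu'$, $ww'$ and $|y^{\rm in}(r)|^2|y^{\rm in}(r')|^2$. In the window they equal their values at $T=\w=0$ and $k=k_F$, up to a relative error $O(\min\{1,(\w\hr_>)^{1/6}\})$. For $w$ this holds because $w=1$ whenever $\w\le b$, given our choice of $\Lambda$. Collecting factors, the window contributes
\be
\frac{v(r)v(r')}{\w N(1/\w)}\,(1+e)\,,
\ee
with $e$ bounded as in (\ref{errors}). Finally, if $\nu<\frac13$ then $N\asymp\w^{\eps}$. The whole contribution is then $O\big((\w\hr\hr')^{-2\nu}\big)$ on the support of the cutoff, and is regular. This completes the proof of (\ref{key}).

\begin{thebibliography}{99}

\bibitem{Lee} S.-S.~Lee, ``A non-Fermi liquid from a charged black hole: a critical Fermi ball,'' arXiv:0809.3402.

\bibitem{LMV} H.~Liu, J.~McGreevy and D.~Vegh, ``Non-Fermi liquids from holography,'' arXiv:0903.2477.

\bibitem{CZS} M.~Cubrovic, J.~Zaanen and K.~Schalm, ``String theory, quantum phase transitions and the emergent Fermi liquid,'' arXiv:0904.1993.

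\bibitem{FLMV} T.~Faulkner, H.~Liu, J.~McGreevy and D.~Vegh, ``Emergent quantum criticality, Fermi surfaces, and $AdS_2$,'' arXiv:0907.2694.

\bibitem{Varma} C.~M.~Varma, P.~B.~Littlewood, S.~Schmitt-Rink, E.~Abrahams and A.~E.~Ruckenstein, ``Phenomenology of the normal state of Cu-O high-temperature superconductors,'' Phys.\ Rev.\ Lett.\ {\bf 63}, 1996 (1989).

\bibitem{HH} T.~Hartman and S.~A.~Hartnoll, ``Cooper pairing near charged black holes,'' arXiv:1003.1918.

\bibitem{HLS} S.~A.~Hartnoll, A.~Lucas and S.~Sachdev, ``Holographic quantum matter,'' arXiv:1612.07324.

\bibitem{Gub} E.~Gubankova, ``Particle-hole instability in the $AdS_4$ holography,'' arXiv:1006.4789.

\bibitem{BMS} A.~Bagrov, B.~Meszena and K.~Schalm, ``Pairing induced superconductivity in holography,'' arXiv:1403.3699.

\bibitem{LSSZ} Y.~Liu, K.~Schalm, Y.-W.~Sun and J.~Zaanen, ``BCS instabilities of electron stars to holographic superconductors,'' arXiv:1404.0571.

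\bibitem{Sudbo} A.~Sudb\o, ``Pair susceptibilities and gap equations in non-Fermi liquids,'' Phys.\ Rev.\ Lett.\ {\bf 74}, 2575 (1995).

\bibitem{SZ} J.-H.~She and J.~Zaanen, ``BCS superconductivity in quantum critical metals,'' arXiv:0905.1225.

\bibitem{WLF} T.~C.~Wu, P.~A.~Lee and M.~S.~Foster, ``Enhancement of superconductivity in a dirty marginal Fermi liquid,'' arXiv:2305.13357.

\bibitem{FHNS} R.~L.~Frank, C.~Hainzl, S.~Naboko and R.~Seiringer, ``The critical temperature for the BCS equation at weak coupling,'' J.\ Geom.\ Anal.\ {\bf 17}, 559 (2007).

\bibitem{HS} C.~Hainzl and R.~Seiringer, ``Critical temperature and energy gap for the BCS equation,'' Phys.\ Rev.\ B {\bf 77}, 184517 (2008).

\bibitem{KS} M.~Klaus and J.~K.~Shaw, ``Purely imaginary eigenvalues of Zakharov-Shabat systems,'' Phys.\ Rev.\ E {\bf 65}, 036607 (2002).

\bibitem{Son} D.~T.~Son, ``Superconductivity by long-range color magnetic interaction in high-density quark matter,'' Phys.\ Rev.\ D {\bf 59}, 094019 (1999).

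\bibitem{MMSS} M.~A.~Metlitski, D.~F.~Mross, S.~Sachdev and T.~Senthil, ``Are non-Fermi-liquids stable to Cooper pairing?,'' arXiv:1403.3694.

\bibitem{HPST} S.~A.~Hartnoll, J.~Polchinski, E.~Silverstein and D.~Tong, ``Towards strange metallic holography,'' arXiv:0912.1061.

\end{thebibliography}
\end{document}
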